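\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{exam}[prop]{Example}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\Pic{\mathrm{Pic}}
\def\kb{{\overline{k}}}

\title{Smooth del Pezzo surfaces with a Zariski dense exceptional set in Manin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth del Pezzo surface over $\overline{\bQ}$ has a model over a number field with Zariski dense geometric exceptional set if and only if it has degree $1$ and its branch curve is bielliptic. These surfaces have five moduli, whereas the examples found by Gao all lie over one point of the moduli space. Over $\bQ$, and over every given number field, we construct unconditionally examples with two moduli. Whenever the exceptional set is dense, we count its points of bounded height asymptotically. We also show that, for almost every height in a natural family, the Manin--Peyre formula fails on all open subsets at once.
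\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's Conjecture is a formula for the number of rational points of bounded height on a Fano variety. Let $X$ be a smooth Fano variety of Picard rank $\rho$ over a number field $k$, and let $H$ be the height attached to an adelic metric on $-K_X$. For a subset $U$ of $X$ we write
$$N(U,H,T):=\#\{R\in U\cap X(k)\mid H(R)\leq T\}.$$
Suppose that $X(k)$ is Zariski dense. The closed-set version of the conjecture \cite{FMT89,BM90,Pey95} asks for a non-empty open subset $U$ such that
\begin{equation}\label{manin}
N(U,H,T)\sim c(H)\,T(\log T)^{\rho-1},
\end{equation}
where $c(H)$ is Peyre's constant. This is false in general \cite{BT96}, and Peyre \cite{Pey03} proposed to remove a thin set instead of a closed one. Lehmann, Sengupta and Tanimoto \cite{LST22} gave a candidate for this thin set. It is called the geometric exceptional set, and we denote it by $Z(X)$.

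In this paper del Pezzo surfaces are smooth. For such a surface $S$, Lehmann and Tanimoto \cite[Theorem 9.1]{LT19} proved that $Z(S)$ can be dense only if $S$ has degree $1$, has Picard rank $1$ and is not general in moduli. Gao \cite{Gao22} then showed that $Z(S)$ is dense for the surface
\begin{equation}\label{gao}
w^2=z^3+49x^6+49y^6
\end{equation}
over $\bQ(\sqrt{-3})$. Assuming finiteness of Tate--Shafarevich groups, he obtained infinitely many twists of \eqref{gao} with the same property. Singular surfaces, where density has a different cause, are treated in \cite{Gao24}. For smooth del Pezzo surfaces, the recent account in \cite[Section 2]{Gao26} records no examples beyond those of \cite{Gao22}. This leaves the following question.

\begin{ques}
Which del Pezzo surfaces have a Zariski dense geometric exceptional set? Is there one over $\bQ$?
\end{ques}

A del Pezzo surface $S$ of degree $1$ has an equation
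\begin{equation}\label{weier}
w^2=F(x,y,z)=z^3+f_4(x,y)z+f_6(x,y)
\end{equation}
in $\bP(1,1,2,3)$. It is a double cover of $\bP(1,1,2)$, branched over the vertex and the smooth curve $B=\{F=0\}$ of genus $4$. For $d\in k^\times$, the quadratic twist $S^d$ is the surface $dw^2=F$.

\begin{defi}
An involution of $B_\kb$ is \emph{bielliptic} if its quotient has genus $1$. A del Pezzo surface is \emph{bielliptic} if it has degree $1$ and $B_\kb$ has such an involution.
\end{defi}

By Lemma \ref{normal}, this means that $f_4$ and $f_6$ are polynomials in $x^2,y^2$ in suitable coordinates over $\kb$. There are then seven coefficients and two scalings. So the bielliptic surfaces form an irreducible locus $\cB$ of dimension $5$ in the $8$-dimensional moduli space. Our first theorem says that $\cB$ is exactly the locus where dense exceptional sets occur.

\begin{theo}\label{thmA}
There is an absolute constant $N_0$ such that the following holds for every del Pezzo surface $S$ over a number field $k$.
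\begin{enumerate}[\upshape(1)]
\item If $Z(S)$ is Zariski dense, then $S$ is bielliptic.
\item If $S$ is bielliptic, then for all but at most $N_0$ classes $d\in k^\times/k^{\times2}$ there is an extension $K/k$ of degree at most $N_0$ such that $Z(S^d_K)$ is Zariski dense.
\end{enumerate}
In particular, a del Pezzo surface over $\overline{\bQ}$ has a model over a number field with Zariski dense geometric exceptional set if and only if it is bielliptic.
\end{theo}

Part (1) is an application of the theory of quadratic points on curves \cite{HS91,AH91}. The main point is (2). Here one needs infinitely many soluble fibers in a conic bundle over an elliptic curve. This is easy over a large field, but a large field destroys the condition on the Picard rank. We apply Tsen's theorem to an auxiliary bundle, and this splits the bundle of $S^d$ on an \'etale double cover of its base without adjoining $\sqrt d$.

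Next we fix the ground field. Let $\cB_0\subset\cB$ be the irreducible $2$-dimensional locus where $f_4=0$.

\begin{theo}\label{thmB}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Let $n=j(j+1)$ for a positive integer $j$, and suppose that the odd part of $n$ is not a cube. Then the surface
$$w^2=nz^3+(2x^2+2xy-y^2)(x^2+4xy+y^2)(x^2-2xy-2y^2)$$
over $\bQ$ has Zariski dense geometric exceptional set.
\item Let $k$ be any number field. The del Pezzo surfaces $S\colon w^2=z^3+f_6(x,y)$ over $\bQ$ for which $Z(S)$ and $Z(S_k)$ are both Zariski dense give a Zariski dense subset of $\cB_0$.
\end{enumerate}
\end{theo}

For $j=7$ the surface in (1) is a model of \eqref{gao} over $\bQ$. By Theorem \ref{thmA}(1), the locus in (2) is the largest possible among surfaces with $f_4=0$.

Finally we turn to \eqref{manin}. It is deduced in \cite{Gao22} from a theorem of Browning and Loughran \cite{BL17} that, for each open subset $U$ of \eqref{gao}, the formula fails for some height. That height depends on $U$. We remove this dependence, and we also determine how many points the exceptional set contributes.

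Fix an archimedean place $\nu$ of $k$, and put $s=(x^2,xy,y^2,z)$. A positive definite quadratic or Hermitian form $\theta$ on $k_\nu^4$, according as $\nu$ is real or complex, defines the anticanonical height
$$H_\theta:=\theta(s)^{[k_\nu:\bR]/4}\prod_{\nu'\neq\nu}\max_i|s_i|_{\nu'}^{1/2}.$$
Over $\bQ$ this is $\theta(s)^{1/4}$, with $s$ scaled to a primitive integer vector. Let $\Lambda\subset S$ be the union of the finitely many rational curves of anticanonical degree $1$ on $S_\kb$. These are the $(-1)$-curves and the singular members of $\lvert-K_S\rvert$.

\begin{theo}\label{thmC}
Let $S$ be a del Pezzo surface over a number field with $Z(S)$ Zariski dense.
\begin{enumerate}[\upshape(1)]
\item For every anticanonical height $H$ and every non-empty open subset $U\subset S\setminus\Lambda$, there is a constant $0<c'(U,H)<\infty$ such that
$$N(U\cap Z(S),H,T)\sim c'(U,H)\,T.$$
\item For all $\theta$ outside a set of Lebesgue measure zero, there is no non-empty open subset $U\subset S$ on which \eqref{manin} holds for $H_\theta$.
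\end{enumerate}
\end{theo}

Section 2 recalls the description of $Z(S)$ by rational curves in $\lvert-2K_S\rvert$. Section 3 gives a criterion for density and proves Theorem \ref{thmA}(1). Section 4 contains the constructions for Theorems \ref{thmA}(2) and \ref{thmB}, and Section 5 proves Theorem \ref{thmC}. In Section 6 we describe what remains open.

\section{Exceptional sets of del Pezzo surfaces}

\subsection{The geometric exceptional set}
Let $L$ be a big and nef divisor on a smooth projective variety $Y$ over $k$. The invariant $a(Y,L)$ is the least $t$ such that $K_Y+tL$ is pseudo-effective. The invariant $b(k,Y,L)$ is the codimension of the minimal supported face of the pseudo-effective cone containing $K_Y+a(Y,L)L$. The pair is adjoint rigid if this divisor has Iitaka dimension $0$. A morphism is thin if it is generically finite onto its image and is not birational.

\begin{defi}[{\cite[Section 5]{LST22}}]
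Let $X$ be a smooth Fano variety of Picard rank $\rho$. The set $Z(X)$ is the union of the sets $f(Y(k))$ over the thin morphisms $f\colon Y\to X$, with $Y$ smooth, projective and geometrically integral, such that
$$\bigl(a(Y,-f^*K_X),\,b(k,Y,-f^*K_X)\bigr)\geq(1,\rho)$$
lexicographically. When equality holds, $f$ is dominant and $(Y,-f^*K_X)$ is adjoint rigid, one also requires $f$ to be face contracting in the sense of \cite{LST22}.
\end{defi}

The last condition will play no role, because a del Pezzo surface has no adjoint rigid cover of degree at least $2$ with $a=1$ \cite[Theorem 6.2]{LT17}.

\subsection{Conics on surfaces of degree $1$}
Let $S$ be given by \eqref{weier}. By a \emph{conic} on $S$ we mean a geometrically integral member of $\lvert-2K_S\rvert$ of geometric genus $0$. It is \emph{split} if it is defined over $k$ and its normalization has a $k$-point.

A member of $\lvert-2K_S\rvert$ whose equation does not involve $z$ is geometrically a sum of two anticanonical curves. So a conic $C$ has an equation $z=g(x,y)$ with $g$ a quadratic form. Such an equation defines a conic exactly when
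\begin{equation}\label{conic}
F(x,y,g(x,y))=h(x,y)^2\,r(x,y)
\end{equation}
for non-zero quadratic forms $h$ and $r$ with $r$ non-degenerate. If $C$ is defined over $k$, we can take $h$ and $r$ over $k$. The normalization of $C$ is the plane conic $w^2=r(x,y)$. The curve $C$ has at most two singular points, and they lie on $\{w=0\}$.

\begin{prop}[{\cite[Theorem 9.1]{LT19}, \cite[Section 2.3]{Gao22}}]\label{known}
Let $S$ be a del Pezzo surface over a number field $k$. Then $Z(S)$ is not dense unless $S$ has degree $1$ and Picard rank $1$. In that case $Z(S)$ contains the smooth $k$-points of every split conic, and every point of $Z(S)\setminus\Lambda$ lies on a conic defined over $k$.
\end{prop}

We recall the reason for the last sentence. A rational curve of anticanonical degree $\delta$ has $(a,b)=(2/\delta,1)$, so it contributes exactly when $\delta\leq2$. A dominant $Y\to S$ that contributes has $a=1$ and is not adjoint rigid. It is therefore fibered, over $k$, in rational curves of degree $2$. The fiber through a $k$-point maps to a $k$-cycle of degree $2$ with rational components. Since $\Pic\,S=\bZ K_S$, this cycle is a conic or is supported on $\Lambda$.

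It follows that $Z(S)$ is dense if and only if $S$ has degree $1$, has Picard rank $1$ and contains infinitely many split conics.

\section{A criterion for Zariski density}

Throughout this section $S$ is given by \eqref{weier}. The curve $B$ is not hyperelliptic, and $(x^2:xy:y^2:z)$ is its canonical embedding.

\subsection{Conics from a bielliptic involution}

\begin{lemm}\label{normal}
Let $\iota$ be a bielliptic involution of $B$ defined over $k$. Then there are coprime quadratic forms $u,v\in k[x,y]$ and a ternary cubic form $G$ over $k$ such that
\begin{equation}\label{Gform}
F=G(u(x,y),v(x,y),z),
\end{equation}
and $(u:v:z)$ identifies $B/\iota$ with the plane cubic $E=\{G=0\}$. Conversely, if $F$ has the form \eqref{Gform}, then $E$ is smooth and $B\to E$ is a double cover.
\end{lemm}

\begin{proof}
The eigenspaces of $\iota$ on $H^0(B,K_B)$ have dimensions $1$ and $3$. The involution preserves the unique quadric containing $B$, so it extends to $\bP(1,1,2)$. It acts non-trivially on $(x:y)$, since a map of degree $3$ cannot factor through $B/\iota$.

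In suitable coordinates $x,y$ over $\kb$, it is thus $(x:y:z)\mapsto(x:-y:\epsilon z+g(x,y))$ with $\epsilon=\pm1$. Since $F$ has no term in $z^2$, we have $g=0$. If $\epsilon=-1$, both eigenspaces would have dimension $2$. Hence $\epsilon=1$ and $F$ is a cubic form in $x^2,y^2,z$. The span of $x^2$ and $y^2$ is determined by $\iota$, so it has a basis $u,v$ over $k$. The form $G$ is then unique, and so is defined over $k$.

For the converse, the map $(u:v:z)\colon\bP(1,1,2)\to\bP^2$ has degree $2$. By the chain rule, a point above a singular point of $E$ would be singular on $B$.
\end{proof}

We now pull back the tangent lines of $E$, as was done for the Fermat cubic in \cite[Section 3.2]{Gao22}. Note that $(0:0:1)\notin E$. Let $P=(p:q:z_0)\in E$ satisfy $G_z(P)\neq0$. The tangent line at $P$ is
$$z=g_P(u,v):=-\frac{G_u(P)u+G_v(P)v}{G_z(P)},$$
and tangency means that
\begin{equation}\label{tangent}
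G(u,v,g_P(u,v))=(qu-pv)^2\,m_P(u,v)
\end{equation}
for a non-zero linear form $m_P$. The zero of $m_P$ is the image $\psi(P)\in\bP^1$, under $(u:v)$, of the third point where the tangent meets $E$. The map $\psi\colon E\to\bP^1$ is a morphism of degree $4\cdot3=12$.

Put $r_P:=m_P(u(x,y),v(x,y))$. This form is non-degenerate unless $\psi(P)$ is one of the two branch points of $(u:v)\colon\bP^1\to\bP^1$. So, for all but finitely many $P$, the curve $C_P\subset S$ defined by $z=g_P(u,v)$ is a conic, with normalization
$$\Gamma_P\colon\ w^2=r_P(x,y).$$
We always discard the finitely many other $P$. Distinct points $P$ give distinct conics. The construction applies equally when the coefficient of $z^3$ in $G$ is any non-zero constant.

\subsection{The other conics}
The symmetric square $B^{(2)}$ embeds in $\Pic^2B$. The next lemma, and the idea of its proof, go back to \cite{AH91,HS91}. We include the argument because we need to identify the curve $A$ itself.

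\begin{lemm}\label{AH}
Let $A\subset B^{(2)}_\kb$ be a translate of an elliptic curve in the Jacobian. Then $A=\{b+\iota(b)\mid b\in B\}$ for a unique bielliptic involution $\iota$.
\end{lemm}

\begin{proof}
Since $A$ is not isomorphic to $B$, each point of $B$ lies on only finitely many members of $A$. Suppose that $D_1=b+b_1$ and $D_2=b+b_2$ are distinct members. Choose $D\in A$ not containing $b_2$, and let $\alpha$ be the class of $D_1+D$. Since $A$ is a coset, $D''\mapsto\alpha-D''$ is a bijection of $A$.

In particular $\alpha$ is a sum of two members that avoid $b$, so $b$ is not a base point of $|\alpha|$. Clifford's theorem gives $h^0(\alpha)\leq2$. Hence only one divisor in $|\alpha|$ contains $b$. Taking $D'=\alpha-D_2\in A$, we get $D_1+D=D_2+D'$ as divisors. Then $b_2\in D$, a contradiction.

The preimage of $A$ in $B\times B$ therefore projects bijectively to $B$. Being symmetric, it is the graph of an automorphism $\iota$ with $\iota^2=1$. The map $B/\iota\to A$ is bijective, so $B/\iota$ has genus $1$.
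\end{proof}

\begin{prop}\label{allconics}
All but finitely many conics on $S$ defined over $k$ have the form $C_P$, where $P\in E(k)$ and $E=B/\iota$ for one of the finitely many bielliptic involutions $\iota$ defined over $k$.
\end{prop}

\begin{proof}
For a conic $C$ as in \eqref{conic}, let $D_C$ be the divisor $\{z-g=h=0\}$ of degree $2$ on $B$. Identify the curve $\{z=g\}\subset\bP(1,1,2)$ with $\bP^1$. Its intersection with $B$ is the subscheme $\{h^2r=0\}$, and $2D_C$ is the subscheme $\{h^2=0\}$. Suppose that a conic $C'$ with equation $z=g'$ has $D_{C'}=D_C$. Then the quadratic form $g-g'$ vanishes on $2D_C$, so it is divisible by $h^2$ and is zero. Thus $C\mapsto D_C$ injects the conics defined over $k$ into $B^{(2)}(k)$.

Faltings' theorem \cite{Fal94} states that the $k$-points of a subvariety of an abelian variety lie on finitely many translates of abelian subvarieties contained in it. The surface $B^{(2)}$ is not such a translate, since its differences generate the Jacobian. So all but finitely many $D_C$ lie on finitely many curves $A$ as in Lemma \ref{AH}, each with infinitely many $k$-points. Each $A$, and hence its involution, is defined over $k$.

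A $k$-point of $A$ is the fiber of $B\to E$ over some $P\in E(k)$. By \eqref{tangent} this fiber is $D_{C_P}$, with finitely many exceptions. The injectivity above gives $C=C_P$.
\end{proof}

Together with Proposition \ref{known}, this gives the following criterion, which contains Theorem \ref{thmA}(1).

\begin{coro}\label{crit}
Let $S$ be a del Pezzo surface over a number field $k$. Then $Z(S)$ is Zariski dense if and only if $S$ has degree $1$ and Picard rank $1$, and has an equation $w^2=G(u,v,z)$ over $k$ such that $\Gamma_P(k)\neq\emptyset$ for infinitely many $P\in E(k)$.
\end{coro}

\section{Construction of the surfaces}

We say that a field \emph{splits} $S$ if its absolute Galois group acts trivially on $\Pic\,S_\kb$. We write $\omega$ for a primitive cube root of unity.

\subsection{Quadratic twists}
A conic bundle over an elliptic curve may have no section and still have soluble fibers over a whole subgroup of finite index. An example arising from divisibility by $2$ is given in \cite[Example 1.3]{BLMN}. We produce similar behavior on every bielliptic surface.

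\begin{proof}[Proof of Theorem \ref{thmA}(2)]
In this proof ``bounded'' means bounded by an absolute constant. The group $\mathrm{Aut}(B_\kb)$ has order at most $252$, and the Galois action on $\Pic\,S_\kb$ factors through $W(E_8)$. So there is an extension $k_0/k$ of bounded degree which splits $S$ and over which $S$ has an equation $w^2=G(x^2,y^2,z)$. Adjoining a flex and a point of order $2$, we may assume that $E$ is isomorphic over $k_0$ to
$$\eta^2=\xi(\xi^2+\alpha\xi+\beta),\qquad \beta(\alpha^2-4\beta)\neq0,$$
with origin $O$. Scale the generic point $P$ of the plane cubic so that $q=1$. Then $r_P=ax^2+by^2$, where by \eqref{tangent} the functions $a,b\in k_0(E)$ have bounded degree. The conics $\Gamma_P$ for the twist $S^d$ are
\begin{equation}\label{twistconic}
dw^2=a(P)x^2+b(P)y^2.
\end{equation}

\emph{Step 1: an auxiliary conic.} We claim that
\begin{equation}\label{tsen}
\xi W^2=aX^2+bY^2
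\end{equation}
has a non-zero solution in $k_1(E)$ for some extension $k_1/k_0$ of bounded degree. This follows from the usual proof of Tsen's theorem. Choose an effective divisor $D$ over $k_0$ of bounded degree such that $a,b,\xi$ lie in the Riemann--Roch space $L(D)$, and put $N=\deg D+1$. For $X,Y,W\in L(NO)$, both sides of \eqref{tsen} lie in $L(2NO+D)$, which has dimension $3N-1$. So \eqref{tsen} is a system of $3N-1$ quadratic equations on $\bP^{3N-1}$. By B\'ezout's theorem it has a solution of bounded degree.

The field $k_1$ does not depend on $d$, and at most $[k_1:k]$ classes in $k^\times/k^{\times2}$ become squares in it. From now on let $d$ be a non-square in $k_1$.

\emph{Step 2: a double cover.} Let $E_d$ be the smooth curve of genus $1$ with affine equation
$$\sigma^2=d\,(d^2t^4+\alpha dt^2+\beta).$$
It is a double cover of $E$ by $(\xi,\eta)=(dt^2,t\sigma)$. Let $K\supset k_1$, and let $P\in E(K)$ be the image of $(t,\sigma)\in E_d(K)$. With finitely many exceptions, \eqref{tsen} shows that
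$$(x:y:w)=(X(P):Y(P):tW(P))$$
is a $K$-point of \eqref{twistconic}.

\emph{Step 3: the field $K$.} By Hilbert's irreducibility theorem, $d^2t^4+\alpha dt^2+\beta$ is a non-square in $k_1$ for infinitely many $t\in k_1$. For such $t$, the field $K=k_1(\sigma)$ has degree at most $2$ over $k_1$ and does not contain $\sqrt d$.

The map from $E_d$ to its Jacobian sending $(t,\sigma)$ to the class of $(t,\sigma)-(t,-\sigma)$ is finite, of degree $4$. By Northcott's theorem, the Jacobian has only finitely many torsion points of degree at most $2$ over $k_1$. So we can choose $t$ such that this class has infinite order. Then $E_d(K)$ is infinite. By Step 2, infinitely many of the conics \eqref{twistconic} have a $K$-point.

\emph{Step 4: the Picard rank.} The field $K$ splits $S$ and does not contain $\sqrt d$. Hence the image of its Galois group in $\mathrm{Aut}(\Pic\,S^d_\kb)$ is generated by the involution $w\mapsto-w$. The quotient by this involution is $\bP(1,1,2)$, so the invariant classes have rank $1$. Thus $S^d_K$ has Picard rank $1$, and Corollary \ref{crit} applies.
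\end{proof}

\subsection{Cubic twists}
Let $f$ be a binary cubic form and $u,v$ binary quadratic forms over $\bQ$, such that the sextic $f(u,v)$ is squarefree. For $n\in\bQ^\times$ consider the del Pezzo surface and the plane cubic
$$S_n\colon\ w^2=nz^3+f(u(x,y),v(x,y)),\qquad E_n\colon\ nz^3+f(u,v)=0.$$

\begin{lemm}\label{rank}
Let $L$ be a number field which contains $\omega$ and splits $S_1$. If $n$ is not a cube in $L$, then $S_n$ has Picard rank $1$ over every subfield of $L$.
\end{lemm}

\begin{proof}
Multiplying $z$ by $\sqrt[3]{n}$ identifies $S_n$ with $S_1$. So the image of the Galois group of $L$, acting on the geometric Picard group of $S_n$, is generated by the automorphism $z\mapsto\omega z$. The quotient by this automorphism is $\bP(1,1,3)$, so the invariant classes have rank $1$.
\end{proof}

Let $P=(p:q:z_0)\in E_n$ with $z_0\neq0$. Since $n^2z_0^6=f(p,q)^2$, equation \eqref{tangent} becomes
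$$f(u,v)-\frac{(f_u(p,q)u+f_v(p,q)v)^3}{27f(p,q)^2}=\frac{(qu-pv)^2}{f(p,q)^2}\,M(p,q;u,v),$$
where $M$ does not depend on $n$. Thus $\Gamma_P$ is isomorphic to
\begin{equation}\label{Mconic}
w^2=M(p,q;u(x,y),v(x,y)).
\end{equation}
We use two cubic forms, for which expansion gives
\begin{align}
f&=uv(u+v), & M&=-\tfrac1{27}\bigl(q(2p+q)^3u+p(p+2q)^3v\bigr),\label{M1}\\
f&=u^3+v^3, & M&=q(2p^3+q^3)u+p(p^3+2q^3)v.\label{M2}
\end{align}
The second identity appears in \cite[Section 3.3]{Gao22}.

The curve $E_n$ has Weierstrass equation $Y^2=X^3+16n^2$ in case \eqref{M1} and $Y^2=X^3-432n^2$ in case \eqref{M2}. Suppose that $n$ is an integer whose odd part is not a cube. Then the rational torsion subgroups have orders $3$ and $1$ respectively \cite[Exercise 10.19]{Sil09}. Taking the origin on $z=0$, they consist of the rational points with $z=0$. In both cases we conclude:
\begin{equation}\label{infinite}
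\text{if $E_n$ has a rational point with $z\neq0$, then $E_n(\bQ)$ is infinite.}
\end{equation}

\subsection{A section over $\bQ$}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Take $f=uv(u+v)$ and
$$u=y^2-2xy-2x^2,\qquad v=x^2+4xy+y^2.$$
Then $S_n$ is the surface in the statement, and
$$f(u,v)=(x-\omega y)^6+(x-\omega^2y)^6.$$
This sextic is squarefree. The surface $w^2=z^3+x^6+y^6$ is split by $L=\bQ(\omega,\sqrt[3]2)$ \cite{VA08}, and hence so is $S_1$. Since the odd part of $n$ is not a cube, $n$ is not a cube in $L$. By Lemma \ref{rank}, $S_n$ has Picard rank $1$. The point $(1:j:-1)$ lies on $E_n$, so $E_n(\bQ)$ is infinite by \eqref{infinite}.

At $(x,y)=(p+2q,-2p-q)$ the forms $u,v$ take the values $-3u(p,q)$ and $-3v(p,q)$. Moreover
$$q(2p+q)^3u(p,q)+p(p+2q)^3v(p,q)=(p^3-3p^2q-6pq^2-q^3)^2.$$
By \eqref{M1}, the conic \eqref{Mconic} therefore contains the rational point
$$(x:y:w)=\bigl(p+2q:-2p-q:\tfrac13(p^3-3p^2q-6pq^2-q^3)\bigr).$$
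Corollary \ref{crit} finishes the proof.
\end{proof}

For $j=7$ we have $n=7\cdot2^3$. Over $\bQ(\omega)$ the surface is then isomorphic to $w^2=7z^3+x^6+y^6$, and multiplying by $49$ gives \eqref{gao}.

\subsection{A family with two moduli}
To obtain more examples we prescribe the section and solve for $u$ and $v$, which is a linear problem.

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Take $f=u^3+v^3$. Let $V\subset\mathbb A^4$ be the cone
$$c_1c_2=c_0^2-c_0c_3+c_3^2.$$
It is geometrically irreducible and rational over $\bQ$. For $c\in V$ define $u,v$ by
\begin{align*}
3u&=(4c_0c_1-2c_1c_3-c_2^2)\,x^2+(2c_1^2+4c_0c_2-2c_2c_3)\,xy+3c_3^2\,y^2,\\
3v&=3c_0^2\,x^2+(2c_2^2+4c_1c_3-2c_0c_1)\,xy+(4c_2c_3-2c_0c_2-c_1^2)\,y^2.
\end{align*}
Comparing coefficients in \eqref{M2}, we find
\begin{equation}\label{square}
M(p,q;u(p,q),v(p,q))=(c_0p^3+c_1p^2q+c_2pq^2+c_3q^3)^2.
\end{equation}
Only the coefficient of $p^3q^3$ uses the equation of $V$. So for $c\in V(\bQ)$ every conic \eqref{Mconic} has a rational point with $(x,y)=(p,q)$.

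We show that this family dominates $\cB_0$. At $c^*=(1,0,0,-\omega)\in V$ we have $(u,v)=(\omega^2y^2,x^2)$ and $u^3+v^3=x^6+y^6$. Hence $u^3+v^3$ is squarefree on a dense open subset $V^\circ$ of $V$. On the slice $c_0=1$, the functions $c_1,c_2$ are local coordinates at $c^*$, and $c_3$ is constant to first order. To first order, the critical values of $(u:v)$ are its values at the unperturbed critical points $y=0$ and $x=0$. These are
$$\frac uv=\frac{4+2\omega}{3}\,c_1\qquad\text{and}\qquad\frac vu=-\frac{2+4\omega}{3\omega^2}\,c_2.$$
So the map sending $c\in V^\circ$ to the branch divisor of $(u:v)$ is dominant onto $(\bP^1)^{(2)}$.

Over $\overline\bQ$ all squarefree binary cubics are equivalent. Every surface in $\cB_0$ is therefore of the form $w^2=z^3+u^3+v^3$, and its isomorphism class is determined by the branch divisor of $(u:v)$. It follows that $V^\circ\to\cB_0$ is dominant, and that $V^\circ(\bQ)$ has dense image.

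Now fix $c\in V^\circ(\bQ)$, and let $L\supset k(\omega)$ be a number field which splits $S_1$. Choose a prime $\ell>3$ unramified in $L$ and put
$$n=(\ell-1)^3+1=\ell(\ell^2-3\ell+3).$$
Since $\ell$ divides $n$ exactly once, $n$ is not a cube in $L$. By Lemma \ref{rank}, $S_n$ has Picard rank $1$ over $\bQ$ and over $k$. The point $(\ell-1:1:-1)$ lies on $E_n$, so $E_n(\bQ)$ is infinite by \eqref{infinite}. By \eqref{square} and Corollary \ref{crit}, the geometric exceptional set of $S_n$ is dense over both fields. Finally, $S_n$ is isomorphic to $w^2=z^3+n^2(u^3+v^3)$, and its moduli point is the image of $c$.
\end{proof}

\section{Size of the exceptional set and the counterexamples}

Absolute values are normalized as Haar moduli. We write $H(x:y)$ for the usual height on $\bP^1(k)$ relative to $k$, and $H(r)$ for the projective height of the coefficients of a form $r$.

\subsection{A uniform bound for conics}
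Bounds of the following kind are due to Heath-Brown \cite{HB97}; see \cite{BSJ14} for number fields. We prove the version we need.

\begin{lemm}\label{uniform}
Let $r$ be a non-degenerate binary quadratic form over $k$, and let $\varepsilon>0$. The number of $k$-points on $\Gamma\colon w^2=r(x,y)$ with $H(x:y)\leq T$ is
$$O_{k,\varepsilon}\bigl(H(r)^{\varepsilon}\,(1+T\,H(r)^{-1/2})\bigr).$$
\end{lemm}

\begin{proof}
Let $\Delta$ be the discriminant of $r$, and let $\langle\ ,\ \rangle$ be the bilinear form of $w^2-r$. For a place $\nu$, let $\|r\|_\nu$ be the largest absolute value of a coefficient of $r$. For $R,R'\in\Gamma(k_\nu)$ put $\|R\|_\nu=\max(|x|_\nu,|y|_\nu)$ and
$$\delta_\nu(R,R')=\frac{\|r\|_\nu\,|\langle R,R'\rangle|_\nu}{|\Delta|_\nu\,\|R\|_\nu\|R'\|_\nu}.$$
If $R\neq R'$ are two of the points to be counted, then $\langle R,R'\rangle\neq0$, and the product formula gives
\begin{equation}\label{gap}
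\prod_\nu\delta_\nu(R,R')\geq H(r)/T^2.
\end{equation}

We cut each $\Gamma(k_\nu)$ into pieces on which $\delta_\nu$ is small. Implied constants below depend only on $k$, and they equal $1$ at finite places not dividing $2$. One of the values of $r$ at $(1,0),(0,1),(1,1)$ has size $\asymp\|r\|_\nu$. Completing the square, we find a change of $x,y$, bounded and with bounded inverse, after which $r=a(x^2-e_\nu y^2)$ with $|e_\nu|_\nu\leq1$. Here $|e_\nu|_\nu\asymp|\Delta|_\nu/\|r\|_\nu^2$, so
\begin{equation}\label{eprod}
\prod_\nu|e_\nu|_\nu^{-1}\asymp H(r)^2.
\end{equation}
The function $t=(x+w/\sqrt a)/y$ identifies $\Gamma$ with $\bP^1$ over $k_\nu(\sqrt a)$, and
$$\frac xy=\frac12\Bigl(t+\frac{e_\nu}t\Bigr),\qquad \langle R,R'\rangle=-\frac{a\,e_\nu\,yy'(t-t')^2}{2tt'}.$$
Therefore
$$\delta_\nu(R,R')\asymp\frac{|t-t'|_\nu^2}{\kappa(t)\kappa(t')},\qquad \kappa(t):=\max(|t|_\nu^2,\,|t|_\nu,\,|e_\nu|_\nu),$$
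where $t=\infty$ is included by continuity.

Let $\nu$ be finite. If $e_\nu$ is a unit, then $\delta_\nu\ll1$ everywhere. Otherwise take as pieces the sets $|t|_\nu\geq1$ and $|t|_\nu\leq|e_\nu|_\nu$, and the sets where $|t|_\nu$ has a fixed value in between. In both cases there are at most $2\,\mathrm{ord}_\nu(e_\nu)+1$ pieces, and $\delta_\nu\ll1$ on each.

Let $\nu$ be archimedean. Take the same two extreme regions and the dyadic annuli between them, which makes $O(1+\log|e_\nu|_\nu^{-1})$ pieces. On each piece one of $1/t$, $t/e_\nu$, $2^it$ is a coordinate $\tau$ with values in the unit disc, and $\delta_\nu\ll|\tau-\tau'|_\nu^2\ll1$. For any integer $N\geq1$, each piece can be cut further into $O(N)$ parts on which $\delta_\nu\ll N^{-2}$. For complex $\nu$, use squares of side $N^{-1/2}$. For real $\nu$, the values of $\tau$ lie on a line or a circle, and we use arcs of length $N^{-1}$.

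Make this further subdivision at one archimedean place, with $N$ a sufficiently large constant multiple of $1+TH(r)^{-1/2}$. By \eqref{gap}, no two of our points lie in the same part at every place. By \eqref{eprod} and the divisor bound, there are $O(NH(r)^\varepsilon)$ ways to choose one part at each place.
\end{proof}

\subsection{Counting the exceptional set}
Let $C$ be a conic defined over $k$. If $C$ is split, then $-K_S$ pulls back to $\mathcal O(2)$ on its normalization $\bP^1_k$. If not, then $C(k)$ is finite. Schanuel's theorem for arbitrary adelic metrics \cite[Corollaire 6.2.18]{Pey95} thus shows that
\begin{equation}\label{cC}
c_C(H):=\lim_{T\to\infty}N(C,H,T)/T
\end{equation}
exists, and is positive exactly when $C$ is split.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Consider one of the finitely many families $\{C_P\}$ in Proposition \ref{allconics}. We have $H(r_P)\asymp H(\psi(P))$, so $\log H(r_P)$ is a height on $E$ for an ample divisor. By the Mordell--Weil theorem and the theory of the canonical height, the number of $P\in E(k)$ with $H(r_P)\leq X$ is at most a power of $\log X$ for large $X$.

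The variety of pairs $(P,R)\in E\times\bP^2$ with $R$ on the tangent line at $P$ is finite over $\bP^2$. So the pullback of $\mathcal O_{\bP^2}(1)$ to it is ample, and the height of $P$ is bounded by a power of the height of $R$, up to a constant. Apply this to the images of points of $S$ under the morphism $(u:v:z)$. We obtain a constant $\gamma$ such that $H(r_P)\ll T^\gamma$ whenever $C_P$ has a $k$-point of height at most $T$.

On $C_P$ we have $H(x:y)\ll H(x:y:z:w)$, uniformly in $P$. Lemma \ref{uniform} with $\varepsilon$ small now gives
\begin{equation}\label{tail}
\sum_{H(r_P)>X}N(C_P,H,T)\ll\sum_{X<H(r_P)\ll T^\gamma}H(r_P)^\varepsilon\Bigl(1+\frac{T}{H(r_P)^{1/2}}\Bigr)\ll T^{1/2}+\frac{T}{X^{1/4}}.
\end{equation}
The lemma also gives $c_{C_P}(H)\ll H(r_P)^{-1/3}$. Hence the sum
$$c'(U,H):=\sum_{C\text{ split},\ C\cap U\neq\emptyset}c_C(H)$$
converges. It is positive because there are infinitely many split conics.

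By Proposition \ref{known}, the set $U\cap Z(S)$ is covered by the conics defined over $k$ which meet $U$. It contains all but finitely many $k$-points of each of them, and two distinct conics have finite intersection. We apply \eqref{cC} to the finitely many conics not covered by \eqref{tail}, and let first $T$ and then $X$ tend to infinity. This gives the asymptotic formula.
\end{proof}

\subsection{One height for all open subsets}
We combine the degeneration of metrics used by Browning and Loughran \cite[Section 2]{BL17} with analytic dependence on the metric.

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Let $\Theta$ be the convex open cone of positive definite forms, and fix $\theta_0\in\Theta$. The ratio $H_{\theta_0}/H_\theta$ is the restriction to $S(k)$ of the positive continuous function
$$\phi_\theta=\bigl(\theta_0(s)/\theta(s)\bigr)^{[k_\nu:\bR]/4}$$
on the compact space $S(k_\nu)$.

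Peyre's constant is a factor independent of the metric times the Tamagawa volume of a fixed closed set of adelic points. Replacing $\theta_0$ by $\theta$ multiplies the Tamagawa measure by $\phi_\theta$. Projecting to $S(k_\nu)$, we obtain a finite measure $\tau$, which gives mass zero to every algebraic curve, such that
$$c(H_\theta)=\int\phi_\theta\,d\tau\qquad\text{for all }\theta\in\Theta.$$

The surface $S$ has only countably many Zariski open subsets. So it suffices to fix a non-empty one $U$ and to show that
$$\Sigma=\{\theta\in\Theta\mid N(U,H_\theta,T)/T\to c(H_\theta)\}$$
has measure zero. We may assume $\Sigma\neq\emptyset$, so that $N(U,H_{\theta_0},T)\ll T$. With $\delta_R$ the Dirac mass at $R$, the measures
$$\mu_\sigma=(\sigma-1)\sum_{R\in U(k)}H_{\theta_0}(R)^{-\sigma}\,\delta_R\qquad(1<\sigma\leq2)$$
on $S(k_\nu)$ then have bounded mass. Let $\mu$ be a weak limit along a sequence $\sigma\to1$.

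For $\theta\in\Sigma$, partial summation gives
$$\int\phi_\theta^{\,\sigma}\,d\mu_\sigma=(\sigma-1)\sum_{R\in U(k)}H_\theta(R)^{-\sigma}\longrightarrow c(H_\theta).$$
Since $\phi_\theta^{\,\sigma}\to\phi_\theta$ uniformly, the function
$$\Phi(\theta):=\int\phi_\theta\,d\mu-\int\phi_\theta\,d\tau$$
vanishes on $\Sigma$. This function is real analytic on $\Theta$. Indeed, $\theta(s)/\theta_0(s)$ is linear in $\theta$. On a small complex neighborhood of any point of $\Theta$, its real part is bounded below by a positive constant, uniformly on $S(k_\nu)$.

It remains to show that $\Phi$ is not identically zero. Choose a split conic $C$ meeting $U$. It is cut out by a linear form $l$ in $s$. As $C(k_\nu)$ is closed, \eqref{cC} gives $\mu(C(k_\nu))\geq c_C(H_{\theta_0})>0$. For $\theta=\theta_0+\lambda|l|^2$ with $\lambda\to\infty$, the functions $\phi_\theta$ decrease to the indicator function of $C(k_\nu)$. Hence $\Phi(\theta)\to\mu(C(k_\nu))>0$. The zero set of a non-zero real analytic function on $\Theta$ has measure zero, and the theorem follows.
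\end{proof}

\section{Further remarks}

In Corollary \ref{crit} it is not enough to ask that $E(k)$ be infinite.

\begin{exam}
Let $S$ be the surface $5w^2=35z^3+u^3+v^3$ over $\bQ$, where $u\equiv x^2$ and $v\equiv2y^2$ modulo $35$ are integral quadratic forms. Choose them so that only one involution of $\bP^1$ preserves the roots of $u^3+v^3$. This holds for general $u,v$ \cite{Bol87}, and then $B$ has a single bielliptic involution.

The surface $5w^2=5z^3+u^3+v^3$ has good reduction at $7$, so it is split by a field unramified at $7$. By Lemma \ref{rank}, $S$ has Picard rank $1$. The curve $E\colon u^3+v^3+35z^3=0$ contains $(2:3:-1)$, so $E(\bQ)$ is infinite.

Let $(p:q:z_0)\in E(\bQ)$ with $p,q$ coprime integers. The $5$-adic valuation of $35z_0^3$ is not zero, so $5$ divides $p^3+q^3$. Hence $p\equiv-q\not\equiv0\pmod5$. By \eqref{M2}, the conic $\Gamma_P$ is $5w^2=M$ with $M\equiv-(x^2+2y^2)\pmod 5$. This form is anisotropic modulo $5$, so $\Gamma_P(\bQ_5)=\emptyset$. Thus $Z(S)$ is not dense.
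\end{exam}

Three questions are not settled here. First, we do not know whether the examples over one fixed number field are Zariski dense in all of $\cB$. Second, we do not know whether the twist in Theorem \ref{thmA}(2) can be omitted when $S$ has Picard rank $1$ and a bielliptic involution over $k$. By Corollary \ref{crit}, both ask for infinitely many soluble fibers in conic bundles over elliptic curves; see \cite[Section 1.4]{BLMN} for the difficulty of such problems.

Third, Theorem \ref{thmC}(2) should hold for every height. Suppose that the conjecture of \cite{LST22} holds for $S$, so that $N(S(k)\setminus Z(S),H,T)\sim c(H)T$. Each curve contributes $o(T)$ to this count. Theorem \ref{thmC}(1) then gives
$$N(U,H,T)\sim\bigl(c(H)+c'(U,H)\bigr)\,T$$
for every $H$ and every non-empty open $U\subset S\setminus\Lambda$. Under that assumption, \eqref{manin} has the right order of growth on these open sets, and its constant is always too small.

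\end{document}
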